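\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\renewcommand{\Re}{\mathop{\rm Re}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{\bf The Maximal Strength of Radion Mediation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large the radion-mediated gaugino mass $m_{1/2}$ can be when the
radius is stabilized by a nonperturbative superpotential and supersymmetry is
broken in a sequestered sector.
One bulk gaugino condensate $e^{-bT}$ gives $m_{1/2}/F_\phi = 2/\beta$, where
$\beta = 2b\Re\avg{T} \gg 1$ and $F_\phi$ is the order parameter of anomaly
mediation.
We show that with $n$ condensates this ratio can be of order $\beta^{-n/(2n-1)}$
at the global minimum of the radion potential, and that it cannot be larger.
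For an arbitrary superpotential of period $2\pi i/b$ the maximum is of order
$(\beta\ln\beta)^{-1/2}$.
We also find the exact range of the ratio in local minima with two condensates.
At realistic values of $\beta$, the second condensate can raise the gaugino mass
by a factor of four.
\end{abstract}

\newpage

\noindent
An extra dimension that separates the hidden sector from the quarks and leptons
is an economical way to keep supersymmetry (SUSY) breaking free of flavor
violation \cite{RS}.
Locality forbids the dangerous contact terms, and the superpartner masses are
then set by the fields in the bulk.
The auxiliary field $F_\phi$ of supergravity contributes through anomaly
mediation \cite{RS,GLMR}, which by itself gives tachyonic sleptons.
This is cured if the gauge fields live in the bulk and the gauginos get a larger
mass from another source \cite{gMSB}.

Chacko and Luty observed that the radion superfield $T$ is such a source
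\cite{CL}.
Bulk gauge kinetic functions are proportional to $T$, so the gauginos get a
tree-level mass $m_{1/2} = F_T/(T+\bar T)$.
The strength of this effect relative to anomaly mediation is measured by
\begin{equation}
x = \frac{m_{1/2}}{F_\phi}.
\end{equation}
They computed $x$ in the model of Ref.~\cite{LS}, where one gaugino condensate in
the bulk and one on a brane generate $W = c + a e^{-bT}$, and found
\begin{equation}\label{old}
x = \frac{2}{\beta}, \qquad \beta = b\avg{T + \bar T}.
\end{equation}
The hierarchy between the Planck and gravitino masses fixes $\beta \simeq 64$.
Radion mediation then wins only narrowly: for the bino, the ratio of the two
contributions is 3:2.

The same effective theory later appeared in the string vacua of Ref.~\cite{KKLT},
where \Eq{old} is the basis of mixed modulus-anomaly or `mirage' mediation
\cite{CFNO,mirage}.
The suppression by $1/\beta$ has proved robust.
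It does not depend on the details of the sequestered sector \cite{Jeong}, and
Conlon and Quevedo found it for any number of moduli, with one exponential for
each \cite{CQ}.
A conventional racetrack, in which two exponentials cancel against each other in
$W'$, makes $x$ smaller still, of order $1/\beta^2$ \cite{CFNO,AHK}.

Larger values of $x$ have been obtained by changing the assumptions.
One can lower $\beta$ itself by making the prefactor $a$ small \cite{AHK}, or keep
a second modulus light \cite{AHK2}.
One can also stabilize the radius by Casimir energy instead of a superpotential,
which gives $|x| \gg 1$ \cite{LO}.
This leaves the question of how large $x$ can be made, at given $\beta$, by the
superpotential alone.

In this paper we answer this question for stable vacua.
With $n$ bulk condensates, the largest value of $x$ scales as
$\beta^{-n/(2n-1)}$, so that \Eq{old} is the first member of a sequence with
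exponents $1, \frac23, \frac35, \ldots$\,.
If the number of terms in a periodic superpotential is unrestricted, the largest
value scales as $(\beta\ln\beta)^{-1/2}$.
The origin of the enhancement is simple.
The hidden sector pushes the radion away from a supersymmetric point $T_*$ with a
force of order $1/\beta$.
If $n$ supersymmetric points coincide, then $x \sim s^n$ with $s = b(T - T_*)$, and
the potential is approximately $|s|^{2n} - 4\Re s/\beta$.
Its minimum is at $s \sim \beta^{-1/(2n-1)}$.
Most of our work goes into proving that this can be the global minimum, and that
no other choice of parameters does better.

We use the effective theory of Refs.~\cite{LS,CL} for a flat $S^1/Z_2$
compactification, with a general superpotential:
\begin{equation}\label{L}
\mathcal{L}_4 = -M_5^3 \int d^4\theta\, \phi^\dagger\phi\, (T + T^\dagger)
+ \left[ \int d^2\theta\, \phi^3\, W(T) + {\rm h.c.} \right] - V_{\rm hid}.
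\end{equation}
Here $\phi = 1 + \theta^2 F_\phi$ is the conformal compensator, and the constant
$V_{\rm hid} > 0$ is the vacuum energy of the hidden sector.
All our results are statements about this theory.
With $t = T + \bar T$, the auxiliary field equations are
$M_5^3 \bar F_\phi = W'$ and $M_5^3 \bar F_T = 3W - tW'$.
They give
\begin{equation}\label{V}
V = \frac{t|W'|^2 - 6\Re(\bar W W')}{M_5^3} + V_{\rm hid},
\qquad
\bar x = \frac{3W}{tW'} - 1 .
\end{equation}
The Einstein-frame potential is a positive multiple of $V/t^2$.
A vacuum with zero cosmological constant is therefore a stationary point $T_0$ of
$V$ with $V(T_0) = 0$.
We write $t_0 = 2\Re T_0$ and $\beta = b t_0$.
We call the vacuum \emph{stable} if $V \ge 0$ for all $\Re T > 0$.
We will also use the much weaker condition that there be no lower point nearby,
\begin{equation}\label{weak}
V \ge 0 \quad \hbox{for} \quad |T - T_0| \le \eta/b,
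\end{equation}
where $\eta > 0$ is arbitrary but independent of $\beta$.

Our first result concerns $n$ bulk super Yang--Mills sectors, which generate
\begin{equation}\label{W}
W = c + \sum_{i=1}^n a_i e^{-b_i T}, \qquad b_i = \nu_i b, \qquad
\beta_i = b_i t_0 .
\end{equation}
The $\nu_i$ are fixed, distinct and positive.
The complex coefficients $c$ and $a_i$ are arbitrary, and may vary with $\beta$.
We will show that as $\beta \to \infty$, every vacuum that satisfies \Eq{weak} obeys
\begin{equation}\label{main}
|x|^{2n-1} \le \bigl[1 + o(1)\bigr]\,
\frac{n!\, (\kappa_n/n)^n}{\beta_1 \beta_2 \cdots \beta_n}.
\end{equation}
The constants $\kappa_n$ are defined by an extremal problem for polynomials,
Eqs.~(\ref{P}) and (\ref{kappa}) below, and satisfy
\begin{equation}\label{kvalues}
\kappa_1 = 2, \qquad \kappa_2 = 2\sqrt2, \qquad
2 \le \kappa_n \le 4 \quad \hbox{for all $n$}.
\end{equation}
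The bound is optimal, including its coefficient.
For any $\nu_i$, it is saturated by a sequence of vacua that satisfy \Eq{weak} for
some $\eta$.
For $b_k = kb$ it is saturated by stable vacua, which have
\begin{equation}\label{attained}
|x| = \bigl[1 + o(1)\bigr] \left( \frac{\kappa_n}{n\beta} \right)^{n/(2n-1)} .
\end{equation}

Our second result does not refer to the number of terms.
Let $W$ be any function that is holomorphic for $\Re T > 0$ and has period
$2\pi i/b$.
There is a universal constant $C_0$ such that every stable vacuum with
sufficiently large $\beta$ obeys
\begin{equation}\label{universal}
|x| \le \frac{C_0}{\sqrt{\beta \ln\beta}} .
\end{equation}
Conversely, there are stable vacua with arbitrarily large $\beta$ and
$|x| \ge \frac14 (\beta\ln\beta)^{-1/2}$.

To derive these results we express the potential in terms of $x$.
Since $V_{\rm hid} > 0$, we have $W'(T_0) \ne 0$, and we can define
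\begin{equation}
\de = \frac{T - T_0}{t_0}, \qquad
g(\de) = \frac{W'(T)}{W'(T_0)} = 1 + u(\de), \qquad
G(\de) = \int_0^\de g(\de')\, d\de' .
\end{equation}
Then $3W = t_0 W'(T_0)(1 + \bar x + 3G)$.
In units of $t_0|W'(T_0)|^2/M_5^3$, the condition $V(T_0) = 0$ reads
$V_{\rm hid} = 1 + 2\Re x$, and the potential is exactly
\begin{equation}\label{v}
V = |u|^2 - 2\Re(xu) + E = |h|^2 - |x|^2 + E,
\end{equation}
where
\begin{equation}\label{E}
h = \bar x - u, \qquad E = 2|g|^2 \Re\de - 6\Re(G \bar g).
\end{equation}
To first order $E = -4\Re\de$, so stationarity requires $x g'(0) = -2$, or
\begin{equation}\label{stat}
x = -\frac{2W'}{t W''}.
\end{equation}
This relation is known \cite{Jeong}.
It gives \Eq{old} for one condensate, but it places no limit on $x$ in general,
because $W''$ can be small.

The limit comes from the behavior of $V$ at a finite distance from the vacuum.
The basic fact is that a large $x$ forces $W'$ to be nearly constant over a
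distance of order $|x|^2 t_0$.
Precisely, let $y = \min(1, |x|)$ and $0 < R \le y^2/400$.
For any holomorphic $W$,
\begin{equation}\label{flat}
V \ge 0 \ \hbox{ for } |\de| \le R
\quad \Longrightarrow \quad
|u| < 5\sqrt R \ \hbox{ for } |\de| \le R/3 .
\end{equation}

We prove this by averaging over Brownian paths in the $\de$ plane, using two
standard facts \cite{harmonic}.
First, if a path is stopped within a bounded region, the mean of a harmonic
function at the endpoint equals its initial value, and the mean of a subharmonic
function is at least its initial value.
Second, suppose a closed set meets every circle about the starting point with
radius between $r$ and $R$.
Beurling's projection theorem states that the path hits this set by the time it
reaches distance $R$ with probability at least
$\frac2\pi \arcsin\frac{R-r}{R+r}$.
For $r = R/3$ this probability is $\frac13$.

Put $\lambda = 5\sqrt R \le y/4$.
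Start a path at $\de = 0$, stop it when $|\de| = R$ or $|u| = \lambda$, and let
$\avg{\cdots}$ denote the mean at the endpoint.
Let $X = \Re(xu)/|x|$, and let $X_+$ be its positive part.
We have $\avg{u} = \avg{u^2} = 0$, while $V \ge 0$ gives
$2|x|X_+ \le |u|^2 + |E|$.
Therefore
\begin{equation}
\avg{|u|^2} = 2\avg{X^2} \le 2\lambda\avg{|X|} = 4\lambda\avg{X_+}
\le \tfrac12 \avg{|u|^2 + |E|},
\end{equation}
so $\avg{|u|^2} \le \avg{|E|}$.
The function $\lambda^2|\de|^2 - |G - \de|^2$ has Laplacian
$4(\lambda^2 - |u|^2) \ge 0$ along the path, so $\avg{|G - \de|} \le \lambda R$.
Writing $E = 2\Re\{\bar g\,[(u - 2)\de - 3(G - \de)]\}$, we find
\begin{equation}
\avg{|u|^2} \le \avg{|E|} \le 2(1 + \lambda)(2 + 4\lambda) R
\le \tfrac{15}{2} R = \tfrac{3}{10}\lambda^2 .
\end{equation}
The path therefore ends at $|u| = \lambda$ with probability at most $\frac{3}{10}$.
If $|u| \ge \lambda$ anywhere in $|\de| \le R/3$, then by the maximum principle the
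set $|u| \ge \lambda$ meets every larger circle, and this probability is at least
$\frac13$.
This contradiction proves \Eq{flat}.

We now apply this to $n$ condensates.
\Eq{W} implies
\begin{equation}\label{ode}
\prod_{i=1}^n \left( 1 + \frac{1}{\beta_i}\frac{d}{d\de} \right) g = 0 .
\end{equation}
At $\de = 0$ this says $1 = -\sum_{k=1}^n e_k u^{(k)}(0)$, where $e_k$ is the $k$th
elementary symmetric polynomial in the $1/\beta_i$.
We have $k!\, e_k \le L^k$ with $L = \sum_i 1/\beta_i$.
Whenever \Eq{flat} applies, Cauchy's estimate for the derivatives then gives
\begin{equation}\label{cauchy}
1 \le 5\sqrt R\, \sum_{k=1}^n \left( \frac{3L}{R} \right)^k .
\end{equation}
In a stable vacuum we may take $R = y^2/400$.
If $y^2 \ge 1500L$, the sum is less than 4 and \Eq{cauchy} fails.
So $y^2 < 1500L$, each term of the sum is at most $(1500L/y^2)^n$, and
\begin{equation}\label{crude}
y^{2n-1} \le \frac n4\, (1500 L)^n .
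\end{equation}
This holds for all values of the $\beta_i$.
For large $\beta$ it also follows from \Eq{weak} alone.
Indeed, if $y^2/400 \ge \eta/\beta$ we could take $R = \eta/\beta$, and the right-hand
side of \Eq{cauchy} would be $O(\beta^{-1/2})$.
Hence $y^2/400 < \eta/\beta$, and $R = y^2/400$ is again allowed.

\Eq{crude} has the exponent claimed in \Eq{main}.
To obtain the coefficient, consider any sequence of vacua that satisfy \Eq{weak},
with $\beta \to \infty$.
\Eq{crude} shows that $x \to 0$ and $\ep_i \equiv \beta_i|x|^2/4 \to 0$.
Set $\de = |x|^2\zeta/4$ and $P_\beta(\zeta) = h/\bar x$.
Then $P_\beta(0) = 1$, and \Eq{ode} becomes
\begin{equation}
\prod_{i=1}^n \left( \frac{d}{d\zeta} + \ep_i \right) P_\beta = \gamma,
\qquad
\gamma = \frac{1 + \bar x}{\bar x} \prod_i \ep_i .
\end{equation}
By \Eq{flat}, $|P_\beta - 1| < \frac14$ for $|\zeta| \le \frac{1}{300}$.
The first $n$ derivatives of $P_\beta$ at the origin are therefore bounded, and so is
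$\gamma$.
Along any subsequence on which they converge, the solution of this linear equation
converges on compact sets to a polynomial $P$ with $P^{(n)} = \lim\gamma$.
On such sets $u \to 0$ and $E/|x|^2 \to -\Re\zeta$, while the disk in \Eq{weak} grows
to cover the $\zeta$ plane.
Dividing \Eq{v} by $|x|^2$, we obtain
\begin{equation}\label{P}
P(0) = 1, \qquad |P(\zeta)|^2 \ge 1 + \Re\zeta \quad \hbox{for all complex $\zeta$}.
\end{equation}
Let $q_n$ be the supremum of $|q|$ over all polynomials $P = q\zeta^n + \cdots$ that
satisfy \Eq{P}, and define
\begin{equation}\label{kappa}
\kappa_n = 4n\, q_n^{1/n}.
\end{equation}
We have shown that $\limsup|\gamma| \le n!\, q_n$.
Since $|\gamma| = |1 + x|\, |x|^{2n-1} \prod_i (\beta_i/4)$, this is \Eq{main}.

Next we establish \Eq{kvalues}.
\Eq{P} is an equality at $\zeta = 0$, so $P'(0) = \frac12$, and $q_1 = \frac12$.
For $n = 2$ the terms of second order require
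$\frac14|\zeta|^2 + 2\Re(q\zeta^2) \ge 0$, or $|q| \le \frac18$.
This value is allowed, because
\begin{equation}
\left| 1 + \tfrac12\zeta + \tfrac18\zeta^2 \right|^2 - 1 - \Re\zeta
= \tfrac14 (\Re\zeta)^2 + \left( \tfrac12\Re\zeta + \tfrac18|\zeta|^2 \right)^2 .
\end{equation}
For general $n$, the polynomial $(1 + \zeta/2n)^n$ satisfies \Eq{P} by Bernoulli's
inequality, so $\kappa_n \ge 2$.

For the upper bound, note that the zeros $\zeta_j$ of $P$ have $\Re\zeta_j \le -1$.
Using principal branches, define for $\Re\zeta \ge 0$
\begin{equation}
f = |q|^{1/n} \prod_{j=1}^n (\zeta - \zeta_j)^{1/n},
\qquad
J = f - \frac1f - |q|^{1/n}\zeta .
\end{equation}
Here $\Re f > 0$ and $|f| = |P|^{1/n} \ge 1$, so $\Re J \ge 0$ on the imaginary axis.
Since $J$ is bounded, $\Re J \ge 0$ in the whole half plane.
But $|f(0)| = 1$ gives $\Re J(0) = 0$, and $f'(0)/f(0) = 1/2n$, so
\begin{equation}
0 \le \Re J'(0) = \frac{\Re f(0)}{n} - |q|^{1/n}.
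\end{equation}
Thus $|q|^{1/n} \le 1/n$ and $\kappa_n \le 4$.%
\footnote{This step is analogous to the Deift--Simon bound on the density of states
of a discrete Schr\"odinger operator \cite{DS}.}

We turn to the bound (\ref{universal}) for a general periodic superpotential.
Periodicity means that $g$ has zero mean on every vertical segment of length
$2\pi/\beta$ in the $\de$ plane.
Every point is therefore within a distance $\pi/\beta$ of a point where $|u| \ge 1$.
Comparing with \Eq{flat} gives $y^2 < 1200\pi/\beta$, so $x = O(\beta^{-1/2})$.
It remains to gain the logarithm, and for this we may assume that
$|x| \ge \beta^{-2/3}$.

Define
\begin{equation}
Y = \tfrac12|x|^2 + 2\Re(3G - \de), \qquad D = |\de| + |G| .
\end{equation}
The function $Y$ is harmonic, with $Y_0 \equiv Y(0) = \frac12|x|^2$.
At a point where $|h| \le \frac12|x|$ we have $|u| \le \frac32|x|$, and
Eqs.~(\ref{v}) and (\ref{E}) give $V \le -\frac14|x|^2 - Y + 9|x|D$.
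Stability therefore requires $|h| > \frac12|x|$ wherever $Y \ge 0$ and
$D \le |x|/40$.
Start a Brownian path at the origin, and stop it when $|u| = \frac14$, $Y = 0$, or
$D = |x|/40$.
Let $\omega$ be the probability that it ends at $|u| = \frac14$, where
$|h| \ge \frac18$.
The function $\ln(2|h|/|x|)$ is harmonic and positive along the path, and starts at
$\ln 2$.
Hence
\begin{equation}\label{omega}
\omega \ln\frac{1}{4|x|} \le \ln 2 .
\end{equation}

We bound $\omega$ from below by following the path in two stages.
Let $\rho = K/\beta$, where $K$ is a large numerical constant, so that
$Y_0 < \rho$ and $\rho/|x| \to 0$.
In the first stage we stop the path as above, and also if $Y = \rho$ or
$D = |x|/80$.
Since $0 \le Y \le \rho$ and $\avg{Y} = Y_0$, the stage ends at $Y > 0$ with
probability at least $Y_0/\rho$, and $\avg{Y^2} \le \rho Y_0$.
The function $Y^2 - |\de|^2 - |G|^2$ has Laplacian $8|2 + 3u|^2 - 4 - 4|1 + u|^2$,
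which is positive for $|u| \le \frac14$.
So $\avg{D^2} \le 2\rho Y_0$, and the probability of ending at $D = |x|/80$ is
$O(\rho Y_0/|x|^2) = o(Y_0/\rho)$.
For large $\beta$, the first stage therefore ends at $|u| = \frac14$ or at $Y = \rho$
with probability at least $Y_0/2\rho$.

If it ends at $Y = \rho$, we let the path continue until $|u| = \frac14$ or it has
moved a distance $3\pi/\beta$.
There is a point with $|u| \ge 1$ within a distance $\pi/\beta$.
By the maximum principle and Beurling's theorem, the path reaches $|u| = \frac14$
with probability at least $\frac13$.
During this stage $|g| \le \frac54$, so the change in $G$ is a martingale whose mean
square is at most $(15\pi/4\beta)^2$.
By Doob's maximal inequality, its magnitude reaches $\rho/12$ with probability at
most $(45\pi/K)^2$, which is less than $\frac16$ for large $K$.
If it does not, $Y$ and $D$ each change by less than $\rho$, and the path meets
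neither $Y = 0$ nor $D = |x|/40$.
Altogether
\begin{equation}
\omega \ge \frac16 \cdot \frac{Y_0}{2\rho} = \frac{\beta|x|^2}{24K}.
\end{equation}
Combining this with \Eq{omega} and $x = O(\beta^{-1/2})$ proves \Eq{universal}.

We now construct models that reach these bounds.
It is convenient to measure $T$ from a reference point $T_* > 0$ rather than from
the vacuum.
Throughout the construction we therefore write
\begin{equation}
\de = \frac{T - T_*}{2T_*}, \qquad \beta_* = 2bT_*, \qquad s = \beta_*\de .
\end{equation}
Choose a function $h$ of the form $1 + \sum_i A_i e^{-\nu_i s}$, and take
\begin{equation}
g = 1 - h, \qquad G = \int_0^\de g\, d\de', \qquad W \propto 1 + 3G .
\end{equation}
This superpotential has the form of \Eq{W}.
In suitable units \Eq{V} becomes
\begin{equation}\label{U}
V = U - 1 + V_{\rm hid}, \qquad U = |h|^2 + E,
\end{equation}
with $E$ given by \Eq{E}.
Any minimum of $U$ with $U < 1$ is a vacuum for the appropriate $V_{\rm hid} > 0$.
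If $h$, $G$ and $\Re\de$ are small there, then $\beta/\beta_* \simeq 1$ and
\begin{equation}\label{xh}
\bar x = \frac{1 + 3G}{(1 + 2\Re\de)\, g} - 1
= h + O\bigl(|h|^2 + |G| + |\Re\de|\bigr).
\end{equation}

Let $P = \sum_k p_k\zeta^k$ satisfy \Eq{P}, with $p_n = q \ne 0$.
Because the $\nu_i$ are distinct, there are linear combinations $h_0, \ldots, h_n$ of
1 and the $e^{-\nu_i s}$ such that $h_k = s^k[1 + O(s)]$.
Applying $\prod_i(1 + \nu_i^{-1} d/ds)$ to $h_n$ at $s = 0$ shows that its constant
term is $h_n(\infty) = n!/\prod_i\nu_i$.
Fix $\sigma > 1$, and for small $\ep > 0$ define
\begin{equation}\label{model}
H(s) = \sum_{k=0}^n \frac{p_k h_k(s)}{\ep^k}, \qquad
h = \frac{H(s)}{H(\infty)}, \qquad
\xi = \frac{1}{|H(\infty)|}, \qquad
\beta_* = \frac{4\ep}{\sigma\xi^2}.
\end{equation}
As $\ep \to 0$ we have $\xi/\ep^n \to \prod_i\nu_i/(n!\,|q|)$.
Hence $\beta_* \to \infty$ and
\begin{equation}\label{xi}
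\xi^{2n-1} \prod_i (\nu_i\beta_*) \to (4/\sigma)^n\, n!\, |q| .
\end{equation}

With $s = \ep\zeta$, we have $H \to P(\zeta)$ and
$U/\xi^2 \to |P|^2 - \sigma\Re\zeta$, uniformly on compact sets of $\zeta$.
Choose $\eta$, depending only on the $\nu_i$, so that $|h_n| \ge \frac34|s|^n$ for
$|s| \le 2\eta$.
In this disk $E/\xi^2 = O(|\zeta|)$, and $|H| \ge \frac12|q\zeta^n|$ once $|\zeta|$
exceeds a constant.
Since $U/\xi^2 = 1$ at $\zeta = 0$, the minimum of $U$ over the disk lies at bounded
$\zeta$.
It is a vacuum that satisfies \Eq{weak}.
Any limit $\zeta_0$ of its position obeys
\begin{equation}
|P(\zeta_0)|^2 - \sigma\Re\zeta_0 \le 1 \le |P(\zeta_0)|^2 - \Re\zeta_0 .
\end{equation}
It follows that $\Re\zeta_0 \ge 0$, and then that $|P(\zeta_0)| \ge 1$.
\Eq{xh} now gives $|x| \ge [1 - o(1)]\,\xi$.
Letting $\sigma \to 1$ and $|q| \to q_n$ in \Eq{xi}, we see that \Eq{main} is
saturated.

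For $b_k = kb$ these vacua are stable.
In this case we can take $h_k = w^k$ with $w = 1 - e^{-s}$, and $U$ is a function of
$w$.
Consider first the model
\begin{equation}\label{wn}
h = w^n, \qquad \beta_* G = \sum_{k=1}^n \frac{w^k}{k}, \qquad
\tau \equiv 1 + 2\Re\de = 1 - \frac{2}{\beta_*}\ln|1 - w|,
\end{equation}
for large $\beta_*$ and any $n \le \ln\beta_*$.
The physical region is $\tau > 0$.
For $|w| \ge 10$, the inequality $n/(n-j) \le j + 1$ gives
$|n\beta_* G/w^n - 1| \le \sum_{j \ge 1}(j+1)10^{-j} < \frac14$.
Hence $|n\beta_* G/g + 1| < \frac25$, and
\begin{equation}\label{outer}
U - 1 = \tau|g|^2 - 2\Re g - 6\Re(G\bar g)
\ge \left( \tau + \frac{3}{n\beta_*} \right) |g|^2 - 2|g| > 0 .
\end{equation}
The last step holds for $\tau \ge \frac12$ because $|g| > 4$.
It holds for $0 < \tau < \frac12$ because then $|1 - w| > e^{\beta_*/4}$, so that
$|g| > n\beta_*$.
For $|w| \le 10$, we have $|\beta_* G| \le n(1 + |h|)$ and
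$2\Re\de \ge -5/\beta_*$, so
\begin{equation}\label{inner}
U \ge |h|^2 - \frac{11n}{\beta_*}\,(1 + |h|)^2 .
\end{equation}
The function $U$ is continuous on this disk, including at the decompactification
point $w = 1$, and it vanishes at $w = 0$.
It therefore has a global minimum, and $h \to 0$ there as $\beta_* \to \infty$.

At fixed $n$, the functions $h$ and $\beta_* G$ of \Eq{model} are polynomials of
degree $n$ in $w$, whose coefficients differ from those of \Eq{wn} by $O(\ep)$.
For small $\ep$, \Eq{outer} still holds, and so does \Eq{inner} with a larger
constant.
Since $U(0) = \xi^2 \to 0$, the global minimum again has $h \to 0$, and hence
$w \to 0$.
Up to a period it lies in the disk $|s| \le 2\eta$, so it is the vacuum found above.
This proves \Eq{attained}.

To reach \Eq{universal} we use the model (\ref{wn}) itself, with $n$ the integer
part of $\ln\beta_*$.
At its global minimum $|w|^n \le \frac12$, so $1/2n \le |1 - w| \le 2$.
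Both $G$ and $\Re\de$ are then $O(n/\beta)$.
Since $|dg/d\de| = n\beta_*|w|^{n-1}|1 - w|$, Eqs.~(\ref{stat}) and (\ref{xh}) give
\begin{equation}
|x|\, |h|^{1 - 1/n} \ge \frac{1 - o(1)}{n\beta},
\qquad
\bar x = [1 + o(1)]\, h + O(n/\beta).
\end{equation}
If $|x| < (n\beta)^{-1/2}$, the second relation gives $|h| \le 2(n\beta)^{-1/2}$.
Because $(n\beta)^{1/n} \to e$, the first then gives
$|x| \ge [1 - o(1)](4en\beta)^{-1/2}$.
In either case $|x| \ge \frac14(\beta\ln\beta)^{-1/2}$ for large $\beta$, as claimed.

The limits above are approached slowly, since the expansion parameter is
$\beta^{-1/(2n-1)}$.
For numerical estimates it is better to use exact formulas, which are available
for local minima.
We return to the variables of \Eq{v}, centered on the vacuum.
Expanding to second order, with $g'(0) = -2/x$, we find
\begin{equation}
V = \frac{4(1 + 2\Re x)}{|x|^2}\, |\de|^2
- \Re\left[ \left( x g''(0) - \frac2x \right) \de^2 \right] + O(|\de|^3).
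\end{equation}
The kinetic term is $M_5^3 t_0|\partial\de|^2$ and the unit of $V$ is
$M_5^3 t_0|F_\phi|^2$, so the two real scalars in $T$ have masses
\begin{equation}\label{masses}
\frac{m_\pm^2}{|F_\phi|^2} = \frac{4(1 + 2\Re x)}{|x|^2}
\pm \left| x g''(0) - \frac2x \right| .
\end{equation}

With two condensates, we can choose $a_1$, $a_2$ and $c$ to produce a stationary
point with any nonzero $x$ such that $\Re x > -\frac12$.
\Eq{ode} then fixes $g''(0) = 2(\beta_1 + \beta_2)/x - \beta_1\beta_2$.
Both squared masses are positive if and only if
\begin{equation}
|x|\, \bigl| \beta_1\beta_2 x^2 - 2(\beta_1 + \beta_2)x + 2 \bigr|
< 4(1 + 2\Re x).
\end{equation}
The quadratic has two positive roots, so at fixed $|x|$ the condition is weakest
for $x > 0$.
The supremum of $|x|$ is therefore the unique positive root $x_+$ of
\begin{equation}
\beta_1\beta_2\, x_+^3 - 2(\beta_1 + \beta_2)\, x_+^2 - 6x_+ - 4 = 0 .
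\end{equation}
For large $\beta$ we get $x_+^3 \simeq 4/(\beta_1\beta_2)$, which agrees with \Eq{main}
for $\kappa_2 = 2\sqrt2$.

With three or more condensates, $g''(0)$ can also be chosen freely.
(Such matching of Taylor coefficients to a sum of exponentials was used in
Ref.~\cite{CGGPS}.)
Taking $g''(0) = 2/x^2$ in \Eq{masses} gives a local minimum for every nonzero $x$
with $\Re x > -\frac12$.
Some condition like \Eq{weak} is therefore necessary for a bound.
What \Eq{main} shows is that local minima with larger $x$ always have a point of
negative energy close by.

As an explicit example, take $b_1T_0 = 30$ and $b_2T_0 = 33$, on either side of the
value $bT_0 \simeq 32$ of Ref.~\cite{CL}.
Then $x_+ \simeq 0.13$.
One can check from Eqs.~(\ref{V}), (\ref{stat}) and (\ref{masses}) that
\begin{equation}
W \propto 29 - 10\, e^{-b_1(T - T_0)} + 8\, e^{-b_2(T - T_0)}
\end{equation}
has a local minimum at $T_0$ with
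\begin{equation}
x = \tfrac18, \qquad m_-^2 = 61\,|F_\phi|^2, \qquad m_+^2 = 579\,|F_\phi|^2 .
\end{equation}
This is four times the value $x = \frac{1}{32}$ of \Eq{old}.
It needs no large hierarchy between the prefactors, since $a_2/a_1 \simeq -16$.
Because $x$ is real, there is no relative phase between the radion-mediated and
anomaly-mediated masses.
At the unification scale, with squared gauge coupling $\frac12$, the latter have
magnitudes $0.021$, $0.0032$ and $0.0095$ times $|F_\phi|$ for the bino, wino and
gluino.
The ratios of the two contributions thus rise from about 3:2, 10:1 and 3:1
\cite{CL} to about 6:1, 40:1 and 13:1.
We do not claim that this particular minimum is the global one.

The enhancement requires some tuning.
Bringing $n$ supersymmetric points close together imposes $n - 1$ approximate
relations on the complex coefficients of $W$.
For $n = 2$, the constant $c$ must be adjusted to a relative accuracy of order $x$.
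The stable models with $b_k = kb$ also need hierarchical prefactors $a_k$, which can
come from gauge kinetic terms on the branes.
Finally, our notion of stability refers to the radion potential on a given branch
of the gaugino condensates.
We have not considered transitions between branches, or the lifetimes of
metastable vacua, which may be very long.

To summarize, the suppression of radion mediation by $1/\beta$ is not a general
property of radius stabilization by gaugino condensation.
With $n$ condensates it can be weakened to $\beta^{-n/(2n-1)}$ at the global minimum
of the radion potential, and no further.
No periodic superpotential, however many terms it has, gives a stable vacuum with
$x$ of larger order than $(\beta\ln\beta)^{-1/2}$, and this order is attained.
Since \Eq{L} also describes a single K\"ahler modulus with a warped antibrane uplift
\cite{CFNO}, the same results give the largest ratio of modulus to anomaly
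mediation in that setting.

\end{document}
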